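\documentclass[11pt,twoside]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,cite}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Lp}{(-\Delta)^s_p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tail}{Tail}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Radial symmetry and mass quantization for the Liouville equation of the fractional $p$-Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of $\Lp u=e^u$ in $\R^n$ with $\int e^u<\infty$, where $n\ge2$ and $sp\ge n$. If $s>\frac12-\frac1p$, in particular if $s\ge\frac12$, we prove that every such solution is radially symmetric and strictly decreasing about some point. No regularity or behavior at infinity is assumed. In the conformal case $sp=n$, we show that all these solutions have the same explicit mass and behave like $-\frac{np}{p-1}\log|x|$ at infinity, and we construct a solution for every $s\in(0,1)$. These are nonlocal quasilinear counterparts of the symmetry and quantization theorems of Chen--Li and Esposito. The main tool is a single ball principle: if a reflection inequality is strict on one ball, then it holds in the whole half-space. It develops an idea that Xu and Yang introduced for $p\le2$.

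\medskip
\noindent\textit{Keywords:} fractional $p$-Laplacian; Liouville equation; moving planes; radial symmetry; mass quantization.

\medskip
\noindent\textit{MSC (2020):} Primary 35R11, 35B06; Secondary 35B08, 35B40, 35J92.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $n\ge2$, $0<s<1$ and $sp\ge n$, so that $p>2$. We take the fractional $p$-Laplacian without a normalizing constant,
\[
\Lp u(x):=\operatorname{P.V.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy,
\]
and consider the Liouville equation with finite mass
\begin{equation}\label{eq:liouville}
\Lp u=e^u\quad\text{in }\R^n,\qquad \int_{\R^n}e^u\,dx<\infty.
\end{equation}
The main case is $sp=n$. The Gagliardo energy is then M\"obius invariant, and the Sobolev inequality is replaced by an inequality of Moser--Trudinger type \cite{PR}. Equation \eqref{eq:liouville} takes the place of the critical Lane--Emden equation: it arises when solutions of Dirichlet problems with exponential growth are rescaled at a blow-up point, as in Section~\ref{sec:exist}.

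For linear or local operators the finite mass solutions are well understood. Chen and Li \cite{CL1} proved by moving planes that those of $-\Delta u=e^u$ in $\R^2$ are radial and have mass $8\pi$. Chanillo and Kiessling \cite{CK} obtained symmetry for more general nonlinearities. Esposito \cite{Es} classified the finite mass solutions for the $n$-Laplacian by combining a Pohozaev identity with the isoperimetric inequality. For the fractional Laplacian on the line, the case $s=\frac12$ was treated by Da Lio, Martinazzi and Rivi\`ere \cite{DMR}, and the case $s>\frac12$ by Lan and Lenzmann \cite{LL}. These proofs rely on an integral representation or on the local form of the energy, and neither is available for \eqref{eq:liouville}. As far as we know, symmetry and quantization for \eqref{eq:liouville} were open for all the parameters considered here.

Moving planes for the fractional $p$-Laplacian were introduced by Chen and Li \cite{CL2} for solutions of class $C^{1,1}$. For $p>2$, Biswas, Roy and Sen \cite{BRS} treated $C^1$ solutions in bounded domains, and verified this regularity when $p<2/(1-s)$. Weak solutions with $p<2$ were considered by Ye and Zhang \cite{YZ} and by Xu and Yang \cite{XY}. The latter paper is our starting point. It shows that the plane can be moved without a strong comparison principle. Strict separation of $u$ from its reflection on a single ball, together with the difference between the kernel and its reflection, produces a gain that is \emph{linear} in the test function, while the nonlinearity causes only a quadratic loss.

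Two further ingredients of \cite{XY} are missing in our setting. The estimate near the plane uses $p\le2$, and the estimate at infinity is designed for positive decaying solutions. Solutions of \eqref{eq:liouville} tend to $-\infty$ and have infinite energy. We show that the linear gain from one ball suffices by itself, provided that the test function is changed.

Weak solutions belong to $W^{s,p}_{\rm loc}(\R^n)\cap L^{p-1}_{sp}(\R^n)$, where
\[
L^{p-1}_{sp}(\R^n):=\Big\{u:\int_{\R^n}\frac{|u(x)|^{p-1}}{(1+|x|)^{n+sp}}\,dx<\infty\Big\};
\]
the definition is given in Section~\ref{sec:pre}. For $x=(x_1,x')$ and $\lambda\in\R$, put
\[
x^\lambda:=(2\lambda-x_1,x'),\qquad u_\lambda(x):=u(x^\lambda),\qquad \Sigma_\lambda:=\{x_1<\lambda\}.
\]
We first allow a general nonlinearity, which need not be monotone.

\medskip
\noindent(H) The function $f\in C^1(\R)$ is positive, $|f'|\le\Lambda f$ for some $\Lambda$, and $f(t)\to0$ as $t\to-\infty$. The function $u$ is a continuous weak solution of $\Lp u=f(u)$ in $\R^n$ such that
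\[
u(x)\to-\infty\ \text{ as }|x|\to\infty,\qquad M:=\int_{\R^n}f(u)\,dx<\infty.
\]

\begin{theorem}[Single ball principle]\label{thm:ball}
Let $n\ge2$, $sp\ge n$ and $\frac12-\frac1p<s<1$. Assume \textup{(H)} and let $\lambda\in\R$. If $u_\lambda>u$ on some ball contained in $\Sigma_\lambda$, then $u_\lambda\ge u$ in $\Sigma_\lambda$.
\end{theorem}

There is no restriction on the position of the plane or on the size of the set where the inequality might fail. The principle therefore both starts and continues the moving plane.

\begin{theorem}\label{thm:general}
Let $n\ge2$, $sp\ge n$ and $\frac12-\frac1p<s<1$, and assume \textup{(H)}. Then $u$ is radially symmetric and strictly decreasing about some point of $\R^n$.
\end{theorem}

For the exponential nonlinearity, finite mass implies the rest of (H). For $p>n$, set
\begin{equation}\label{eq:mass}
M_{n,p}:=\frac pn\,|\mathbb S^{n-1}|^2\Big(\frac{np}{p-1}\Big)^{p-1}\int_0^\infty\frac{z^{p-1}}{(2\sinh z)^n}\,dz.
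\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $sp\ge n$ and $\frac12-\frac1p<s<1$. Every weak solution $u$ of \eqref{eq:liouville} is radially symmetric and strictly decreasing about some point. If $sp=n$, then moreover
\begin{equation}\label{eq:quant}
\int_{\R^n}e^u\,dx=M_{n,p},\qquad \lim_{|x|\to\infty}\frac{u(x)}{\log|x|}=-\frac{np}{p-1}.
\end{equation}
\end{theorem}

When $sp=n$, the condition on $s$ means $p<2n+2$. It holds for all $s\ge\frac12$ in every dimension. The next result needs no such condition.

\begin{theorem}\label{thm:exist}
Let $n\ge2$, $0<s<1$ and $p=n/s$. Then \eqref{eq:liouville} has a radial nonincreasing weak solution, and every such solution satisfies \eqref{eq:quant}.
\end{theorem}

\begin{remark}
As $p\downarrow n$, the slope in \eqref{eq:quant} tends to the value $n^2/(n-1)$ of \cite{Es}. For $n=1$ and $p=2$, formula \eqref{eq:mass} gives $2\pi^2$. This agrees with \cite{DMR}, since our operator then equals $\pi(-\Delta)^{1/2}$.
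\end{remark}

\begin{remark}
We do not prove that the radial profile is unique, and we leave symmetry open for $s\le\frac12-\frac1p$. The restriction on $s$ enters only through Lemma~\ref{lem:transl}. The same restriction appears in Ortega's Pohozaev identity on bounded domains \cite{Or}.
\end{remark}

Reflection arguments for elliptic equations go back to Alexandrov, Serrin \cite{Se} and Gidas--Ni--Nirenberg \cite{GNN}. The test function of \cite{XY} is a truncation of $u-u_\lambda$, and it corresponds to reflecting the offending part of $u$ in one move. We use many small moves, each of which reflects only the end of an interval in a superlevel set. This is a discrete, one-sided form of Brock's continuous Steiner symmetrization, and the use of convexity to compare a rearrangement with a weak solution is also due to Brock \cite{Br}. Linear decay of nonlocal energies under that symmetrization was proved by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} for interaction energies, and by Delgadino and Vaughan \cite{DV} for Gagliardo seminorms of regular functions of finite energy. Here the solution may be rough and its energy is infinite. The gain from one ball does not depend on the level at which we truncate $u$, and finite mass makes the truncation error vanish.

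Section~\ref{sec:pre} collects the estimates for weak solutions. The single ball principle is proved in Section~\ref{sec:ball}. Theorems~\ref{thm:general}, \ref{thm:main} and~\ref{thm:exist} are proved in Sections~\ref{sec:general}, \ref{sec:main} and~\ref{sec:exist}.

\section{Preliminaries}\label{sec:pre}

Write $Dv(x,y):=v(x)-v(y)$, $G(t):=|t|^{p-2}t$ and $K(z):=|z|^{-n-sp}$. Define
\[
\langle\Lp v,\phi\rangle:=\frac12\iint G(Dv)\,D\phi\,K(x-y)\,dx\,dy,\qquad
\E(v):=\frac1{2p}\iint|Dv|^pK(x-y)\,dx\,dy.
\]
A function $v\in W^{s,p}_{\rm loc}(\R^n)\cap L^{p-1}_{sp}(\R^n)$ is a \emph{weak solution} of $\Lp v=g$ in an open set $\Omega$ if $\langle\Lp v,\phi\rangle=\int g\phi$ for all $\phi\in C_c^\infty(\Omega)$. By a \emph{test function} we mean a bounded, compactly supported element of $W^{s,p}(\R^n)$. By mollification, the identity holds for all test functions supported in $\Omega$. We use the elementary inequalities
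\begin{gather}
\tfrac1p(|b|^p-|a|^p)\ge G(a)(b-a),\label{eq:convex}\\
G(a)-G(b)\ge2^{2-p}(a-b)^{p-1}\quad\text{for }a\ge b.\label{eq:mono}
\end{gather}

Let
\[
\Tail(v;x_0,r):=\Big(r^{sp}\int_{|y-x_0|>r}\frac{|v(y)|^{p-1}}{|y-x_0|^{n+sp}}\,dy\Big)^{1/(p-1)}.
\]
We quote the local estimates of Brasco, Lindgren and Schikorra \cite[Theorems 1.4 and 3.2]{BLS}; see also \cite{DKP} for $g=0$.

\begin{lemma}\label{lem:reg}
Let $1<q\le\infty$ and $0<\delta<\min\{1,\frac{sp-n/q}{p-1}\}$. If $v$ is a weak solution of $\Lp v=g\in L^q$ in $B_{2r}(x_0)$, then
\begin{equation}\label{eq:sup}
\sup_{B_{r/2}(x_0)}v^+\le C\Big[\Big(\fint_{B_r(x_0)}(v^+)^p\Big)^{\frac1p}+\Tail\big(v^+;x_0,\tfrac r2\big)+\big(r^{sp-\frac nq}\|g\|_{L^q(B_{2r}(x_0))}\big)^{\frac1{p-1}}\Big].
\end{equation}
If the equation holds in $B_{8r}(x_0)$, then
\[
r^\delta[v]_{C^\delta(B_{r/8}(x_0))}\le C\Big[\|v\|_{L^\infty(B_r(x_0))}+\Tail(v;x_0,r)+\big(r^{sp-\frac nq}\|g\|_{L^q(B_{8r}(x_0))}\big)^{\frac1{p-1}}\Big].
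\]
The constants depend only on $n,s,p,q,\delta$.
\end{lemma}

From now on we fix
\[
\alpha:=\frac{sp-n}{p-1}\in[0,s),\qquad s<\delta<\min\Big\{1,\frac{sp}{p-1}\Big\},
\]
and write $T_{a,b}v:=\min\{(v-a)^+,b-a\}$ for $a<b$. The next lemma is a nonlocal form of the BMO estimate for the $n$-Laplacian with integrable data; compare \cite{DHM}.

\begin{lemma}\label{lem:bmo}
Suppose that $\E(T_{a,b}v)\le m(b-a)$ for all $a<b$. Then, for every ball $B=B_r(x_0)$, the mean value $v_B$ satisfies
\begin{equation}\label{eq:bmo}
r^{sp}\int_{\R^n}\frac{|v(y)-v_B|^p}{(r+|y-x_0|)^{n+sp}}\,dy\le Cr^{\alpha p}.
\end{equation}
If in addition $\Lp v=g$ weakly in $B_{8r}(x_0)$ with $g$ bounded, then
\begin{equation}\label{eq:holder}
r^\delta[v]_{C^\delta(B_{r/8}(x_0))}\le C\Big[r^\alpha+\big(r^{sp}\|g\|_{L^\infty(B_{8r}(x_0))}\big)^{\frac1{p-1}}\Big].
\end{equation}
Here $C=C(n,s,p,\delta,m)$.
\end{lemma}

\begin{proof}
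Let $a$ be a median of $v$ in $B$ and let $\tau>0$. In $\E(T_{a,a+\tau}v)$, keep only the pairs of points in $B$ with $v(x)\ge a+\tau$ and $v(y)\le a$. This gives
\[
|\{v\ge a+\tau\}\cap B|\le Cr^{sp-n}\tau^{1-p}|B|.
\]
The same bound holds for $\{v\le a-\tau\}$. Since $p>2$, integration in $\tau$ yields $\fint_B|v-a|\le Cr^\alpha$ for every ball. The John--Nirenberg inequality if $\alpha=0$, and Campanato's theorem if $\alpha>0$, improve this to $\fint_B|v-v_B|^p\le Cr^{\alpha p}$. Summing over the balls $B_{2^jr}(x_0)$ and using $\alpha<s$, we obtain \eqref{eq:bmo}. For \eqref{eq:holder}, apply \eqref{eq:sup} with radius $2r$ to $\pm(v-v_B)$, and then the H\"older estimate of Lemma~\ref{lem:reg} to $v-v_B$. The tails are controlled by \eqref{eq:bmo} and H\"older's inequality.
\end{proof}

In the rest of this section we assume (H), and constants may depend on $u$ and $f$. Note that $f(u)$ is bounded and tends to zero at infinity. Note also that
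\begin{equation}\label{eq:doubling}
f(a)\le e^{\Lambda|a-b|}f(b)\qquad\text{for all }a,b\in\R.
\end{equation}

\begin{lemma}\label{lem:osc}
The function $u$ satisfies the hypothesis of Lemma~\ref{lem:bmo} with $m=M$. The function
\[
\omega(x):=\sup_{|y-x|\le2}|u(y)-u(x)|
\]
is bounded and tends to zero as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Since $u\to-\infty$, the truncation $T_{a,b}u$ is a test function. We have $G(Du)D(T_{a,b}u)\ge|D(T_{a,b}u)|^p$, so the equation gives $p\,\E(T_{a,b}u)\le M(b-a)$. For fixed $r\ge32$, estimate \eqref{eq:holder} then shows that
\[
\limsup_{|x|\to\infty}\omega(x)\le Cr^{\alpha-\delta}.
\]
Let $r\to\infty$. Finally, $\omega$ is locally bounded because $u$ is continuous.
\end{proof}

In particular, $f(u(y))\le Cf(u(x))$ whenever $|x-y|\le2$. The next lemma will control the quadratic loss. It uses second differences in the manner of Brasco and Lindgren \cite{BL}. For $0<t\le1$, put
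\[
\omega_t(x):=\sup_{0\le h\le2t}|u(x-he_1)-u(x)|\le\omega(x).
\]

\begin{lemma}\label{lem:transl}
If $s>\frac12-\frac1p$, there is $\sigma>\frac12$ such that
\[
\int_{\R^n}f(u)\,\omega_t^2\,dx\le Ct^{2\sigma}\qquad\text{for }0<t\le1.
\]
\end{lemma}

\begin{proof}
The assumption allows us to fix $\frac12<\sigma<\min\{1,\frac{sp}{p-2}\}$. Set
\[
d_hv:=v(\cdot+he_1)-v,\qquad \mathcal N(h):=\Big(\int f(u)|d_hu|^2\,dx\Big)^{1/2}.
\]
By Lemma~\ref{lem:osc}, $\mathcal N$ is bounded on $(0,2]$.

Let $0<h\le1$ and $w:=d_hu$. Since $w\to0$ at infinity, $\phi_\eps:=\operatorname{sgn}(w)(|w|-\eps)^+$ is a test function. Its differences have the sign of $Dw$, and $|D\phi_\eps|\le|Dw|$. Use $\phi_\eps$ in the equations for $u(\cdot+he_1)$ and $u$, and subtract. By \eqref{eq:mono} and \eqref{eq:doubling},
\[
\E(\phi_\eps)\le C\int|f(u+w)-f(u)|\,|w|\,dx\le C\mathcal N(h)^2.
\]
Fatou's lemma gives $\E(w)\le C\mathcal N(h)^2$. Next, average the inequality
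\[
\|d_hw\|_{L^p}\le\|w(\cdot+he_1)-w(\cdot+z)\|_{L^p}+\|w(\cdot+z)-w\|_{L^p}
\]
over $z\in B_h$. We obtain
\[
\|d_hd_hu\|_{L^p(\R^n)}\le Ch^s\E(w)^{1/p}\le Ch^s\mathcal N(h)^{2/p}.
\]
Now $2d_hu=d_{2h}u-d_hd_hu$ and $f(u)\in L^1\cap L^\infty$. H\"older's and Young's inequalities therefore give, for every $\eta>0$,
\[
\mathcal N(h)\le\tfrac12\mathcal N(2h)+Ch^s\mathcal N(h)^{2/p}
\le\tfrac12\mathcal N(2h)+\eta\,\mathcal N(h)+C_\eta h^{\frac{sp}{p-2}}.
\]
Choose $\eta\in(0,1)$ with $\theta:=2^{\sigma-1}/(1-\eta)<1$. Then $h^{-\sigma}\mathcal N(h)\le\theta(2h)^{-\sigma}\mathcal N(2h)+C$. By iteration, $\mathcal N(h)\le Ch^\sigma$.

Let $h_j:=2^{-j}t$. Every $h\in[0,2t]$ can be written as $\sum_{j\ge0}b_jh_j$ with $b_j\in\{0,1\}$. Since $u$ is continuous,
\[
\omega_t(x)\le\sum_{j\ge0}\ \max_{1\le i\le2^{j+1}}|d_{h_j}u(x-ih_je_1)|.
\]
The norm of the $j$th term in $L^2(f(u)\,dx)$ is at most $C2^{j/2}\mathcal N(h_j)\le C2^{j(1/2-\sigma)}t^\sigma$. These bounds are summable because $\sigma>\frac12$.
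\end{proof}

The last lemma shows that we may truncate $u$ at a low level.

\begin{lemma}\label{lem:trunc}
Let $v_k:=(u+k)^+$, and let $\phi_k$ be test functions with $|\phi_k|\le\omega$. Then
\[
\liminf_{k\to\infty}\Big(\langle\Lp v_k,\phi_k\rangle-\int f(u)\phi_k\,dx\Big)\ge0.
\]
\end{lemma}

\begin{proof}
Set $\mu_k(\phi):=\int f(u)\phi\,dx-\langle\Lp v_k,\phi\rangle$. We first check Kato's inequality, namely that $\mu_k(\phi)\ge0$ for every test function $\phi\ge0$. Test the equation with $\phi\,\theta_j$, where $\theta_j:=\min\{1,jv_k\}$. Since $\theta_j$ is a nondecreasing function of $u$,
\[
G(Du)D(\phi\theta_j)\ge-|Du|^{p-1}|D\phi|,
\]
and the right-hand side is integrable against $K$. As $j\to\infty$, the left-hand side tends to $G(Du)D(\phi\chi_{\{u>-k\}})$. This limit equals $G(Dv_k)D\phi$ if $u(x)$ and $u(y)$ both exceed $-k$, or if neither does. If $u(x)>-k\ge u(y)$, it equals
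\[
G(Du)\phi(x)\ge G(Dv_k)\phi(x)\ge G(Dv_k)D\phi.
\]
Fatou's lemma now gives $\mu_k(\phi)\ge0$.

Let $\zeta_R\in C_c^\infty(\R^n)$ satisfy $0\le\zeta_R\le1$ and $\zeta_R=1$ on $B_R$. If $B_R$ contains the support of $v_k$, then $\langle\Lp v_k,\zeta_R\rangle\ge0$, and so $\mu_k(\zeta_R)\le M$. Given $\eta>0$, choose $R_0$ so that $\omega\le\eta$ outside $B_{R_0}$. For large $R$ we have $\phi_k\le\|\omega\|_\infty\zeta_{R_0}+\eta\zeta_R$. Hence
\[
\mu_k(\phi_k)\le\|\omega\|_\infty\,\mu_k(\zeta_{R_0})+\eta M.
\]
Finally, $|Dv_k|\le|Du|$ and $Dv_k\to Du$ pointwise. By dominated convergence,
\[
\mu_k(\zeta_{R_0})=\langle\Lp u-\Lp v_k,\zeta_{R_0}\rangle\to0.
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of the single ball principle}\label{sec:ball}

Fix $\lambda\in\R$ and $\eps>0$. Divide every line parallel to $e_1$ into the \emph{cells}
\[
[\lambda+j\eps,\lambda+(j+1)\eps)\times\{x'\},\qquad j\in\mathbb Z.
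\]
An \emph{$\eps$-set} is a bounded measurable union of cells. Its \emph{chords} are its maximal intervals on these lines. We identify a chord with its projection on the $x_1$-axis when the line is understood. For an $\eps$-set $A$, let $SA$ be the $\eps$-set obtained by translating by $\eps e_1$ every chord whose midpoint lies in $\Sigma_\lambda$. The other chords stay in place.

\begin{lemma}\label{lem:S}
Let $A$ and $A'$ be $\eps$-sets. Distinct chords of $A$ have disjoint images, so that $|SA|=|A|$. Moreover,
\begin{equation}\label{eq:between}
A\cap(A+\eps e_1)\subset SA\subset A\cup(A+\eps e_1),
\end{equation}
and $A\subset A'$ implies $SA\subset SA'$.
\end{lemma}

\begin{proof}
Distinct chords on a line are separated by at least one cell, which gives the first assertion. If $x$ and $x-\eps e_1$ belong to $A$, they belong to the same chord, and $x$ lies in its image whether or not it moves. This proves the first inclusion in \eqref{eq:between}; the second is clear.

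Let $I=[a,b)\subset J=[a',b')$ be chords of $A$ and $A'$. If only $I$ moves, then $a+b<a'+b'$, so $b<b'$ and hence $b+\eps\le b'$. If only $J$ moves, then $a'+b'<a+b$, so $a'+\eps\le a$. In every case the image of $I$ lies in the image of $J$.
\end{proof}

For $0<\gamma\le1$, define
\[
K_\gamma(z):=(\gamma+|z|^2)^{-\frac{n+sp}2},\qquad
\mathcal I_\gamma(A,A'):=\int_A\int_{A'}K_\gamma(x-y)\,dy\,dx.
\]
The second part of the next lemma is our version of the single ball estimate in \cite[Section 4]{XY}.

\begin{lemma}\label{lem:gain}
For all $\eps$-sets $A$ and $A'$ we have $\mathcal I_\gamma(SA,SA')\ge\mathcal I_\gamma(A,A')$. Suppose in addition that $A,A'\subset B_R$, that $B_{2r}(\bar x)\cup B_{2r}(x_*)\subset\Sigma_\lambda$, and that
\begin{equation}\label{eq:twoballs}
B_r(\bar x)\subset A,\qquad B_r(\bar x^\lambda)\cap A=\varnothing,\qquad
B_r(x_*^\lambda)\subset A',\qquad B_r(x_*)\cap A'=\varnothing.
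\end{equation}
Then there is $c=c(n,s,p,r,R)>0$ such that, for $\eps\le r/2$,
\[
\mathcal I_\gamma(SA,SA')\ge\mathcal I_\gamma(A,A')+c\,\eps.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem and Lemma~\ref{lem:S}, the difference $\mathcal I_\gamma(SA,SA')-\mathcal I_\gamma(A,A')$ is an integral over $(x',y')$ of finite sums. There is one term for each chord $I$ of $A$ over $x'$ and each chord $J$ of $A'$ over $y'$. The term vanishes if both chords move or both stay.

Suppose that $I=[a,b)$ moves and $J$ stays; the opposite case is symmetric. Put $m:=(a+b+\eps)/2$. All midpoints belong to $\lambda+\frac\eps2\mathbb Z$, so $m\le\lambda$, while the midpoint of $J$ is at least $\lambda$. Translating $I$ amounts to reflecting its first cell in the plane $\{x_1=m\}$. The term is therefore
\[
\int_a^{a+\eps}\int_J\big[K_\gamma(x^m-y)-K_\gamma(x-y)\big]\,dy_1\,dx_1.
\]
The bracket is odd under $y\mapsto y^m$. It is nonnegative for $y_1\ge m$, because $x_1\le m$ and
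\begin{equation}\label{eq:dist}
|x-y|^2-|x^m-y|^2=4(m-x_1)(y_1-m).
\end{equation}
Let $J^m$ be the reflection of $J$ about $m$. The integral over $J\cap J^m$ vanishes, and $J\setminus J^m$ lies in $\{y_1\ge m\}$. Thus the term equals
\begin{equation}\label{eq:term}
\int_a^{a+\eps}\int_{J\setminus J^m}\big[K_\gamma(x^m-y)-K_\gamma(x-y)\big]\,dy_1\,dx_1,
\end{equation}
and its integrand is nonnegative. This proves the first assertion.

Now assume \eqref{eq:twoballs}. If $|x'-\bar x'|<r/2$, the section of $B_r(\bar x)$ over $x'$ lies in a chord $I$ of $A$ of length at least $r$. This chord does not meet $B_r(\bar x^\lambda)$, so its midpoint is less than $\lambda$ and it moves. On its first cell we have $m-x_1\ge(r-\eps)/2\ge r/4$.

Each $y\in B_r(x_*^\lambda)$ lies in a chord $J=[a',b')$ of $A'$. Since $y^\lambda\notin A'$, we have
\[
a'>2\lambda-y_1\ge2m-y_1,\qquad b'>y_1.
\]
Hence $J$ stays and $y_1\in J\setminus J^m$. Moreover $y_1-m\ge r$.

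For these $x$ and $y$, the expression \eqref{eq:dist} is at least $r^2$, and $|x-y|\le2R$. The bracket in \eqref{eq:term} is then bounded below by a positive constant depending only on $n,s,p,r,R$. Integrating over these $x'$, $x_1$ and $y$ gives the result.
\end{proof}

We transfer $S$ to functions. Let $v\ge0$ be bounded, measurable, compactly supported and constant on each cell. The sets $A_\ell:=\{v>\ell\}$, $\ell\ge0$, are $\eps$-sets, and $v$ takes finitely many values on each line. By Lemma~\ref{lem:S}, the function
\[
Sv:=\int_0^\infty\chi_{SA_\ell}\,d\ell
\]
is of the same type and satisfies $\{Sv>\ell\}=SA_\ell$. It is equimeasurable with $v$. By \eqref{eq:between}, the value $Sv(x)$ lies between $v(x)$ and $v(x-\eps e_1)$.

Let $\E_\gamma$ be the energy $\E$ with $K$ replaced by $K_\gamma$. For $a,b\ge0$,
\[
|a-b|^p=a^p+b^p-p(p-1)\int_0^a\!\!\int_0^b|\ell-\ell'|^{p-2}\,d\ell'\,d\ell.
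\]
It follows that
\begin{equation}\label{eq:layer}
\E_\gamma(v)=\frac{\|K_\gamma\|_{L^1}}p\int v^p\,dx-\frac{p-1}2\int_0^\infty\!\!\int_0^\infty|\ell-\ell'|^{p-2}\,\mathcal I_\gamma(A_\ell,A_{\ell'})\,d\ell\,d\ell'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
By assumption, $u(x_*)<u(x_*^\lambda)$ for some $x_*\in\Sigma_\lambda$. Suppose that $u(\bar x)>u(\bar x^\lambda)$ for some $\bar x\in\Sigma_\lambda$. By continuity, there are compact intervals $\Gamma,\Gamma'$ of positive length and $r\in(0,1)$ such that $B_{2r}(\bar x)\cup B_{2r}(x_*)\subset\Sigma_\lambda$ and
\begin{equation}\label{eq:levels}
\begin{aligned}
&u>\max\Gamma\ \text{ on }B_{2r}(\bar x),&\qquad&u<\min\Gamma\ \text{ on }B_{2r}(\bar x^\lambda),\\
&u>\max\Gamma'\ \text{ on }B_{2r}(x_*^\lambda),&&u<\min\Gamma'\ \text{ on }B_{2r}(x_*).
\end{aligned}
\end{equation}
Let $\ell_0:=\min(\Gamma\cup\Gamma')$, and choose $R$ with $\{u\ge\ell_0\}\subset B_{R-1}$. Take $0<t<r/2$ and $k>-\ell_0$, and put $v:=v_k=(u+k)^+$. The constants $c$ and $C$ below are independent of $t$ and $k$, and of the parameters $N$ and $\gamma$.

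\smallskip
\noindent\emph{Step 1: A linear gain in energy.}

For $N\in\mathbb N$ let $\eps:=t/N$. Let $v^{(N)}$ be the function whose value on each cell is the value of $v$ at the left endpoint of that cell. Then $v^{(N)}\to v$ uniformly. For $0\le j\le N$, the value $S^jv^{(N)}(x)$ lies between the minimum and the maximum of $v$ on the segment $[x-2te_1,x]$. In particular,
\begin{equation}\label{eq:close}
|S^jv^{(N)}-v|\le\omega_t\,\chi_Z,
\end{equation}
where $Z$ is the closed $2t$-neighborhood of $\{u>-k\}$.

By \eqref{eq:levels}, for $\ell\in\Gamma$ and $\ell'\in\Gamma'$ the sets
\[
A=\{S^jv^{(N)}>k+\ell\},\qquad A'=\{S^jv^{(N)}>k+\ell'\}
\]
lie in $B_R$ and satisfy \eqref{eq:twoballs}. Lemma~\ref{lem:gain} and \eqref{eq:layer} show that each application of $S$ lowers $\E_\gamma$ by at least $c\,\eps$. Thus $w_N:=S^Nv^{(N)}$ satisfies
\[
\E_\gamma(w_N)\le\E_\gamma(v^{(N)})-ct\qquad\text{for all }\gamma\in(0,1].
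\]
By \eqref{eq:close}, a subsequence of $w_N$ converges weakly in $L^p(\R^n)$ to a function $w$ with $|w-v|\le\omega_t\chi_Z$. The functional $\E_\gamma$ is convex and continuous on $L^p(\R^n)$. Hence
\[
\E_\gamma(w)\le\E_\gamma(v)-ct\le\E(v)-ct.
\]
Letting $\gamma\downarrow0$, we get $\E(w)\le\E(v)-ct$. Therefore $\phi_k:=w-v$ is a test function, and \eqref{eq:convex} gives
\begin{equation}\label{eq:gain}
\langle\Lp v_k,\phi_k\rangle\le-ct.
\end{equation}

\smallskip
\noindent\emph{Step 2: The nonlinearity causes a quadratic loss.}

Let $F(a):=\int_0^af(\ell-k)\,d\ell$. On $Z$ we have $0\le(v-k)-u\le\omega$, so $f(v-k)\le Cf(u)$ there by \eqref{eq:doubling}. Taylor's formula, the bound $|f'|\le\Lambda f$ and \eqref{eq:close} yield
\[
\big|F(w_N)-F(v)-f(v-k)(w_N-v)\big|\le Cf(u)\,\omega_t^2.
\]
By equimeasurability, $\int F(w_N)=\int F(v^{(N)})\to\int F(v)$. Passing to the weak limit, we obtain
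\[
\Big|\int f(v-k)\phi_k\,dx\Big|\le C\int f(u)\,\omega_t^2\,dx.
\]
Since $v-k=u$ on $\{u>-k\}$, Lemma~\ref{lem:transl} gives
\begin{equation}\label{eq:loss}
\Big|\int f(u)\phi_k\,dx\Big|\le Ct^{2\sigma}+C\int_{\{u\le-k\}}f(u)\,dx.
\end{equation}

\smallskip
\noindent\emph{Step 3: Removal of the truncation.}

Keep $t$ fixed and let $k\to\infty$. The last term in \eqref{eq:loss} tends to zero because the mass is finite. Since $|\phi_k|\le\omega$, Lemma~\ref{lem:trunc}, \eqref{eq:gain} and \eqref{eq:loss} imply $ct\le Ct^{2\sigma}$. This is impossible for small $t$, because $2\sigma>1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1: Moving the plane.}

If $\lambda$ is sufficiently negative, then $u_\lambda(2\lambda e_1)=u(0)>u(2\lambda e_1)$. By continuity and Theorem~\ref{thm:ball}, $u_\lambda\ge u$ in $\Sigma_\lambda$. If $\lambda$ is large and positive, then $u_\lambda(0)<u(0)$. Hence
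\[
\lambda_0:=\sup\{\lambda:\ u_\mu\ge u\text{ in }\Sigma_\mu\text{ for all }\mu\le\lambda\}
\]
is finite, and $u_{\lambda_0}\ge u$ in $\Sigma_{\lambda_0}$. If this inequality were strict at one point, we would have $u_\lambda>u$ on a fixed ball for all $\lambda$ near $\lambda_0$. Theorem~\ref{thm:ball} would then contradict the definition of $\lambda_0$. Thus $u_{\lambda_0}\equiv u$.

The hypotheses are invariant under rotations, so $u$ has a plane of symmetry normal to every direction. Each of these planes contains the barycenter of $(u-u(0)+1)^+$. After a translation, $u$ is therefore radial about the origin. Moreover $u_\lambda\ge u$ in $\Sigma_\lambda$ for all $\lambda\le0$, so $u$ is radially nonincreasing.

\smallskip
\noindent\emph{Step 2: Strict monotonicity.}

Suppose that $u$ equals a constant $c_0$ on an open annulus $\{r_1<|x|<r_2\}$. The weak equation then gives
\[
\int G(c_0-u(y))K(x-y)\,dy=f(c_0)
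\]
at every point $x$ of the annulus, since the integral is nonsingular and continuous there. Take $r_1<a<b<r_2$, $x=-be_1$ and $\lambda=-(a+b)/2$. Subtracting the identities at $x$ and $x^\lambda$, we find
\[
\int_{\Sigma_\lambda}\big[G(c_0-u(y))-G(c_0-u_\lambda(y))\big]\big[K(x-y)-K(x-y^\lambda)\big]\,dy=0.
\]
The first factor is nonnegative and the second is positive, so $u_\lambda\equiv u$. A function with two distinct parallel planes of symmetry is periodic. This contradicts $u\to-\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first derive (H) from finite mass. The argument uses the standard point selection, as in \cite[Lemma 6.1]{XY}.

\begin{lemma}\label{lem:H}
Let $sp\ge n$. Every weak solution of \eqref{eq:liouville} belongs to $C^\delta_{\rm loc}(\R^n)$ and satisfies \textup{(H)} with $f(t)=e^t$.
\end{lemma}

\begin{proof}
We have $e^u\in L^q_{\rm loc}$ for all $q<\infty$, by Morrey's embedding if $sp>n$ and by the Moser--Trudinger inequality \cite{PR} if $sp=n$. Hence $u\in C^\delta_{\rm loc}$ by Lemma~\ref{lem:reg}. It remains to prove that $u\to-\infty$.

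Put $\psi:=e^{u/(sp)}$, and suppose that $\psi(x_j)\ge c_0>0$ with $|x_j|\to\infty$. Let $y_j$ maximize $\psi(x)(1-|x-x_j|)$ on $\overline{B_1(x_j)}$, and set
\[
r_j:=\frac{c_0}{4\psi(y_j)}\le\frac{1-|y_j-x_j|}4.
\]
By maximality, $\psi\le2\psi(y_j)$ on $B_{2r_j}(y_j)$. Thus $r_j^{sp}e^u\le c_0^{sp}$ on this ball.

For $L>0$ let $z_j:=(u-u(y_j)+L)^+$. Then
\[
z_j^p+z_j^{p-1}\le C_Le^{u-u(y_j)}\le C_Lr_j^{sp}e^u\qquad\text{in }\R^n.
\]
Since $r_j\le1$ and $sp\ge n$, this implies
\[
\fint_{B_{r_j}(y_j)}z_j^p+\Tail\big(z_j;y_j,\tfrac{r_j}2\big)^{p-1}
\le C_L\int\frac{e^{u(y)}}{(1+|y-y_j|)^{n+sp}}\,dy\longrightarrow0.
\]
Apply \eqref{eq:sup} with $q=\infty$ to $u-u(y_j)+L$, and let $j\to\infty$. We get $L\le Cc_0^{sp/(p-1)}$ with $C$ independent of $L$. This is a contradiction for large $L$.
\end{proof}

Now let $sp=n$. We represent a radial function by $U(t):=u(e^te_1)$. We use the spherical mean
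\[
\fint_{\mathbb S^{n-1}}|e_1-\rho\theta|^{-2n}\,d\theta=\frac{1+\rho^2}{(1-\rho^2)^{n+1}},\qquad 0\le\rho<1;
\]
see \cite{PR}. With $|x|=e^t$ and $|y|=e^\tau$, it transforms $K(x-y)\,dx\,dy$ on radial integrands into
\[
d\nu:=\K(t-\tau)\,dt\,d\tau,\qquad \K(z):=|\mathbb S^{n-1}|^2\frac{2\cosh z}{(2\sinh|z|)^{n+1}}.
\]
Put $\varpi(z):=|z|^\delta+|z|$. Since $\delta p>n$, we have
\begin{equation}\label{eq:Kbounds}
\int_\R(1+|z|)\,\varpi(z)^p\,\K(z)\,dz<\infty,\qquad |\K'(z)|\le C\big(1+|z|^{-1}\big)\K(z).
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:kappa}
\kappa:=\frac12\int_\R|z|^p\K(z)\,dz=\frac pn|\mathbb S^{n-1}|^2\int_0^\infty\frac{z^{p-1}}{(2\sinh z)^n}\,dz.
\end{equation}

\begin{lemma}\label{lem:quant}
Let $0<s<1$ and $sp=n$. Every radial nonincreasing weak solution of \eqref{eq:liouville} satisfies \eqref{eq:quant}.
\end{lemma}

\begin{proof}
Let $M:=\int e^u$, and define $\beta>0$ by $M=\kappa\beta^{p-1}$. Monotonicity gives $|x|^ne^{u(x)}\le C$. By Lemmas~\ref{lem:H} and~\ref{lem:osc}, we may apply \eqref{eq:holder} with $\alpha=0$ and $r=|x_0|/16$. This yields
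\begin{equation}\label{eq:modulus}
|U(t)-U(\tau)|\le C\varpi(t-\tau)\qquad\text{for all }t,\tau\in\R.
\end{equation}

\smallskip
\noindent\emph{Step 1: $U(T+z)-U(T)\to-\beta z$ locally uniformly as $T\to\infty$.}

By \eqref{eq:modulus}, it suffices to identify any locally uniform limit $V$ of $U(T_j+\cdot)-U(T_j)$ with $T_j\to\infty$. Such a limit also satisfies \eqref{eq:modulus}.

Let $\zeta$ be $\delta$-H\"older on $\R$ and constant near each of $\pm\infty$. Then $\int|\zeta(\tau+z)-\zeta(\tau)|\,d\tau\le C\varpi(z)$. Since $\delta>s$, the function $\zeta(\log|x|-T_j)-\zeta(+\infty)$ is a test function. Using it in the equation and applying dominated convergence, we obtain
\begin{equation}\label{eq:flux}
\frac12\iint G(DV)D\zeta\,d\nu=M\big(\zeta(-\infty)-\zeta(+\infty)\big).
\end{equation}
The function $V_0(t):=-\beta t$ also satisfies \eqref{eq:flux}. This follows from the choice of $\beta$ and the identity
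\[
\int_\R\big(\zeta(\tau+z)-\zeta(\tau)\big)\,d\tau=z\big(\zeta(+\infty)-\zeta(-\infty)\big).
\]
Set $W:=V-V_0$ and $H:=G(DV)-G(DV_0)$. Then
\[
\iint H\,D\zeta\,d\nu=0,\qquad |H(t,\tau)|\le C\varpi(t-\tau)^{p-1},\qquad H\,DW\ge2^{2-p}|DW|^p.
\]

Choose the continuous function $\zeta$ that equals $W$ on $[-L,L]$ and is constant on each of the two remaining half-lines. Then $|D\zeta|\le C\varpi(t-\tau)$ uniformly in $L$. Outside $[-L,L]^2$, the difference $D\zeta(t,\tau)$ vanishes unless $L$ or $-L$ lies between $t$ and $\tau$. Hence
\begin{equation}\label{eq:cross}
\iint_{[-L,L]^2}|DW|^p\,d\nu\le C\sum_\pm\iint_{\{t\tau\le0\}}|H(t\pm L,\tau\pm L)|\,\varpi(t-\tau)\,d\nu.
\end{equation}
By \eqref{eq:Kbounds}, the function $\varpi(t-\tau)^p$ is $\nu$-integrable on $\{t\tau\le0\}$. The right-hand side of \eqref{eq:cross} is thus bounded, and $\iint|DW|^p\,d\nu<\infty$. Consequently, every locally uniform limit of the equicontinuous functions $W(\cdot\pm L)-W(\pm L)$ as $L\to\infty$ is zero. So $H(t\pm L,\tau\pm L)\to0$ pointwise, and the right-hand side of \eqref{eq:cross} tends to zero by dominated convergence. Therefore $W$ is constant. Since $W(0)=0$, we have $V=V_0$.

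In particular, $U(t)/t\to-\beta$ as $t\to\infty$.

\smallskip
\noindent\emph{Step 2: A Pohozaev identity.}

Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$ on $[1,\infty)$. For fixed $T$ and small $h$ of either sign, set
\[
\eta_T:=\eta(\cdot-T),\qquad \Phi(t):=t+h\eta_T(t),\qquad U^h:=U\circ\Phi^{-1}.
\]
Let $u^h$ be the radial function corresponding to $U^h$. It is the composition of $u$ with a smooth diffeomorphism of $\R^n$ that is the identity outside a ball. Hence $\phi:=u^h-u$ is a test function. Continuity gives $\|\phi\|_{L^\infty}\to0$ as $h\to0$. Monotonicity gives $|U^h(t)-U(t)|\le U(t-|h|)-U(t+|h|)$, and so $\|\phi\|_{L^1}=O(|h|)$. Thus $\int\phi^2=o(|h|)$, and a change of variables yields
\begin{equation}\label{eq:P1}
\int e^u\phi\,dx=\int(e^{u^h}-e^u)\,dx+o(|h|)=h\int e^u\,(n\eta_T+\eta_T')(\log|x|)\,dx+o(|h|).
\end{equation}

The set $\{\min(t,\tau)<T+1\}$ is invariant under $\Phi\times\Phi$. The function $|DU|^p$ is $\nu$-integrable on it, by \eqref{eq:modulus} and because $u\in W^{s,p}_{\rm loc}$. Integrate \eqref{eq:convex} over this set with $a=DU$ and $b=DU^h$, and change variables. We get
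\begin{equation}\label{eq:P2}
\begin{aligned}
\int e^u\phi\,dx&\le\frac1{2p}\iint|DU|^p\big[\K(\Phi(t)-\Phi(\tau))\Phi'(t)\Phi'(\tau)-\K(t-\tau)\big]\,dt\,d\tau\\
&=hP_T+o(|h|),
\end{aligned}
\end{equation}
where
\[
P_T:=\frac1{2p}\iint|DU|^p\big[(\eta_T'(t)+\eta_T'(\tau))\K(t-\tau)+D\eta_T\,\K'(t-\tau)\big]\,dt\,d\tau.
\]
The expansion follows from dominated convergence, since \eqref{eq:Kbounds} bounds the bracket in \eqref{eq:P2} by $C|h|\K(t-\tau)$. Comparing \eqref{eq:P1} and \eqref{eq:P2} for both signs of $h$, we conclude that
\begin{equation}\label{eq:P3}
P_T=\int e^u\,(n\eta_T+\eta_T')(\log|x|)\,dx.
\end{equation}

\smallskip
\noindent\emph{Step 3: The value of $\beta$.}

As $T\to\infty$, the right-hand side of \eqref{eq:P3} tends to $nM$. In $P_T$, translate both variables by $T$. By Step 1, \eqref{eq:Kbounds}, \eqref{eq:modulus} and dominated convergence,
\[
P_T\longrightarrow\frac{\beta^p}{2p}\int_\R|z|^p\big(-2\K(z)-z\K'(z)\big)\,dz=\frac{p-1}p\,\kappa\beta^p=\frac{p-1}p\,\beta M.
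\]
The integration by parts produces no term at $z=0$, because $p>n$. Hence $\beta=np/(p-1)$, and \eqref{eq:kappa} gives $M=\kappa\beta^{p-1}=M_{n,p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:H} and Theorem~\ref{thm:general}, $u$ is radially symmetric and strictly decreasing about some point. If $sp=n$, move this point to the origin and apply Lemma~\ref{lem:quant}.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

Let $sp=n$, and let $W^{s,p}_0(B_1)$ consist of the functions in $W^{s,p}(\R^n)$ that vanish outside $B_1$. We use two known facts. By the Moser--Trudinger inequality \cite{PR}, there is $a>0$ such that $\int_{B_1}\exp(a|v|^{p/(p-1)})$ is bounded on $\{v\in W^{s,p}_0(B_1):\E(v)\le1\}$. By \cite{AL}, symmetric decreasing rearrangement does not increase $\E$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
In view of Lemma~\ref{lem:quant}, only existence remains to be shown.

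\smallskip
\noindent\emph{Step 1: Dirichlet solutions with bounded mass and large maximum.}

For $j\in\mathbb N$, put $\psi_j:=(n+1)\min\{j,(-\log|x|)^+\}$. In the variable $t=\log|x|$, this function is monotone, has Lipschitz constant $n+1$, and has total variation $(n+1)j$. Therefore
\[
\E(\psi_j)\le C_0j\quad\text{with }C_0:=\frac{\kappa(n+1)^p}p,\qquad\qquad \fint_{B_1}e^{\psi_j}\ge e^j.
\]
By the Moser--Trudinger inequality and the compact embedding into $L^p(B_1)$, the functional $\int_{B_1}e^v$ is of class $C^1$ and sequentially weakly continuous on $W^{s,p}_0(B_1)$. It has a maximizer $v_j$ on $\{\E\le C_0j\}$, which we may take nonnegative, radial and nonincreasing. The functional has no critical points, so the constraint is active. Hence
\[
\Lp v_j=\lambda_je^{v_j}\quad\text{in }B_1
\]
for some $\lambda_j>0$, and this equation may be tested with any element of $W^{s,p}_0(B_1)$. By Lemma~\ref{lem:reg}, $v_j$ is continuous in $B_1$. Since $\fint_{B_1}e^{v_j}\ge e^j$, we have $v_j(0)\ge j$.

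Let $m_j:=\lambda_j\int_{B_1}e^{v_j}$. Testing with $v_j$ and using Jensen's inequality, we find
\[
pC_0j=\lambda_j\int_{B_1}v_je^{v_j}\ge m_j\log\fint_{B_1}e^{v_j}\ge jm_j.
\]
Thus $m_j\le pC_0$. For $0\le a<b$, testing with $T_{a,b}v_j$ gives $\E(T_{a,b}v_j)\le C_0(b-a)$. Since $v_j\ge0$, this bound extends to all $a<b$. So Lemma~\ref{lem:bmo} applies uniformly in $j$.

\smallskip
\noindent\emph{Step 2: Blow-up.}

Define $\rho_j$ by $\lambda_je^{v_j(0)}\rho_j^n=1$. We claim that $\rho_j\to0$. Otherwise $\lambda_je^{v_j}$ is uniformly bounded along a subsequence. Since $v_j$ vanishes outside $B_1$, estimate \eqref{eq:bmo} bounds $v_j$ in $L^p(\R^n)$. Then \eqref{eq:sup} bounds $v_j(0)$, which is a contradiction.

The functions $u_j(x):=v_j(\rho_jx)-v_j(0)$ satisfy
\[
\Lp u_j=e^{u_j}\ \text{ in }B_{1/\rho_j},\qquad u_j\le u_j(0)=0,\qquad \int_{B_{1/\rho_j}}e^{u_j}\,dx\le pC_0.
\]
The energy is invariant under dilations, so Lemma~\ref{lem:bmo} also applies uniformly to $u_j$. By \eqref{eq:holder}, the sequence is bounded in $C^\delta_{\rm loc}(\R^n)$. By \eqref{eq:bmo},
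\[
\sup_j\int\frac{|u_j|^p}{(1+|x|)^{2n}}\,dx<\infty.
\]
A subsequence converges locally uniformly to a radial nonincreasing function $u$ with the same bounds. In particular, $u\in W^{s,p}_{\rm loc}\cap L^{p-1}_{sp}$. We can pass to the limit in the weak formulation. On bounded sets this follows from dominated convergence, since $\delta>s$. The tails converge because the weighted $L^p$ bound makes $|u_j|^{p-1}$ uniformly integrable with respect to $(1+|x|)^{-2n}dx$. Finally, $\int e^u\le pC_0$ by Fatou's lemma. Thus $u$ solves \eqref{eq:liouville}.
\end{proof}

\end{document}
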